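\documentclass[10pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\vv}{\mathfrak{v}}
\DeclareMathOperator{\ddim}{ddim}
\DeclareMathOperator{\dind}{dind}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Integrability of Geodesic Flows on All Compact $n$-Symmetric
Spaces and on Related Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
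\maketitle

\begin{abstract}
We prove that the geodesic flow of a normal metric on any
$n$-symmetric space of a compact Lie group is Liouville integrable,
with real analytic integrals polynomial in momenta. The same holds
for all orbits of Hermann actions, in particular for all real flag
manifolds, and for all simply connected compact homogeneous spaces
of positive Euler characteristic without a factor $E_8/SU(3)^4$. We
also show that an integrable pair $(K,H)$ gives an integrable pair
$(G,H)$ whenever $K$ is a symmetric subgroup of $G$.
\end{abstract}

\section{Introduction}

\paragraph{Normal Metrics on $n$-Symmetric Spaces.}
Let $H$ be a closed subgroup of a compact connected Lie group $G$.
An invariant scalar product $\langle\cdot,\cdot\rangle$ on the Lie
algebra $\g$ gives an orthogonal decomposition $\g=\h\oplus\vv$. Its
restriction to $\vv$ defines a {\it normal metric} on $Q=G/H$. The
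space $Q$ is {\it $n$-symmetric} if $H$ is an open subgroup of the
fixed point group $G^\theta$ of an automorphism $\theta$ of order $n$.

The cyclic permutation of the factors of $G=K^n$ gives the
Ledger--Obata space $K^n/\diag(K)$. For this space, with $K$
semisimple, Jovanovi\'c \cite{Jo1} proved that the normal geodesic
flow has a full set of commuting integrals, polynomial in momenta.
Here we extend his theorem to every automorphism of every compact
connected group, and to several further classes of spaces.

\paragraph{General Setting.}
The $G$-invariant functions on $T^*Q$ that are polynomial in momenta
form a Poisson algebra. It is isomorphic to the algebra $\R[\vv]^H$
of $\Ad_H$-invariant polynomials with the bracket
\begin{equation}\label{bracket}
\{f,g\}_\vv(x)=-\langle x,[\nabla f(x),\nabla g(x)]\rangle,
\qquad x\in\vv,
\end{equation}
where the gradients are taken in $\vv$ \cite{Th}. This algebra does
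not depend on the scalar product, since it is $S(\g/\h)^H$. The
Hamiltonian of every normal metric lies in its center.

For a set $\mathcal F$ of polynomials, $\ddim\mathcal F$ denotes the
generic dimension of the span of their gradients, and
$\dind\mathcal F$ the generic corank of the bracket on this span. If
$\g(x)$ and $\h(x)$ are the centralizers of a generic $x\in\vv$, then
$$
\ddim\R[\vv]^H=\dim\vv-\dim\h+\dim\h(x),\qquad
\dind\R[\vv]^H=\dim\g(x)-\dim\h(x)
$$
(see \cite{BJ2,Jo2}). For a commutative set
$\mathcal F\subset\R[\vv]^H$, the number $\ddim\mathcal F$ is at most
half the sum of these two, that is,
\begin{equation}\label{complete}
\ddim\mathcal F\le\dim\vv-\tfrac12\, d(\g,\h),\qquad
d(\g,\h)=\max_{x\in\vv}\dim[\g,x].
\end{equation}
The set is {\it complete} if equality holds, and $(G,H)$ is an {\it
integrable pair} if a complete commutative set exists. We use these
algebraic definitions for disconnected compact groups $G$ as well.

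Bolsinov and Jovanovi\'c \cite{BJ1,BJ2} proved that a complete
commutative set $\mathcal F$, together with suitable polynomials in
the Noether integrals, contains $\dim Q$ independent commuting
functions on $T^*Q$. Hence every invariant Hamiltonian that commutes
with $\mathcal F$ is Liouville integrable, with analytic integrals
polynomial in momenta.

\paragraph{Integrable Pairs.}
It is conjectured in \cite{BJ2} that every pair is integrable. This
is a polynomial form of the Mishchenko--Fomenko conjecture. Besides
the Ledger--Obata spaces, the known cases include the spaces of
complexity at most one (Mykytyuk and Stepin \cite{MS}), adjoint
orbits (\cite{BJ2}, Mykytyuk and Panasyuk \cite{MP}), Stiefel
manifolds and other examples obtained from chains of subalgebras
\cite{BJ1,BJ2}, torus bundles over integrable examples \cite{Jo2},
and the spaces $SO(N)/SO(k_1)\times\dots\times SO(k_r)$ (Dragovi\'c,
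Gaji\'c and Jovanovi\'c \cite{DGJ}, Mykytyuk \cite{My}). For suborbits
of adjoint orbits, a sufficient condition is given in \cite{My}.
Lompert and Panasyuk \cite{LP} treated two series in which $H$ is an
intersection of two symmetric subgroups.

There is a parallel problem for $H$-invariant polynomials on the whole
of $\g$. For symmetric pairs it was solved by Mikityuk \cite{Mi}, see
also \cite{PY1,JSV}. Panyushev and Yakimova \cite{PY2} studied
automorphisms of finite order and obtained completeness under
additional hypotheses on the automorphism. These results concern
generic points of $\g$. They do not give completeness on the subspace
$\vv$, which may consist entirely of singular elements.

\paragraph{Results and Outline of the Paper.}
We call $K\subset G$ a {\it symmetric subgroup} if it is an open
subgroup of $G^\sigma$ for an automorphism $\sigma$ with $\sigma^2=1$.

\begin{theorem}\label{main}
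Let $H$ be a closed subgroup of a compact connected Lie group $G$.
Assume one of the following conditions.
\begin{itemize}
\item[(i)] $H$ is an open subgroup of $G^\theta$, where $\theta$ is
any automorphism of $G$.
\item[(ii)] $G$ is the identity component of $U^\sigma$ and $H$ is an
open subgroup of $G\cap U^\tau$, where $\sigma,\tau$ are any two
involutive automorphisms of a compact connected Lie group $U$.
\item[(iii)] There is a chain $H\subset K_0\subset K_1\subset\dots
\subset K_l=G$ of compact groups such that $(K_0,H)$ is an integrable
pair and each $K_{i-1}$ is a symmetric subgroup of $K_i$.
\item[(iv)] $H$ is connected and normalized by a maximal torus of
$G$, and no ideal of type $E_8$ in $\g$ meets $\h$ in a subalgebra of
type $4A_2$.
\end{itemize}
Then $(G,H)$ is an integrable pair. In particular, the geodesic flow
of every normal metric on $G/H$ is Liouville integrable, with real
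analytic integrals polynomial in momenta.
\end{theorem}

Item (i) covers all $n$-symmetric spaces. It contains both the main
theorem of \cite{Jo1} and the case of adjoint orbits. Item (ii) covers
all orbits of Hermann actions, that is, of the actions of $G$ on
symmetric spaces $U/U^\tau$; the involutions need not commute. Item
(iii) shows that Thimm's method of chains \cite{Th} works for
symmetric steps without any regularity assumption. Item (iv) includes
the connected subgroups of maximal rank, for which $G/H$ has positive
Euler characteristic. We do not decide the excluded pair
$(E_8,4A_2)$, nor the conjecture for arbitrary $H$.

The integrals are obtained from the known ones of \cite{Mi,PY2}. The
new point is a lower bound for the number of independent integrals
that remains valid at singular elements (Lemma \ref{cone} and Theorem
\ref{rank}, Section 2). Its proof adapts an idea from the theory of
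Hitchin systems, the isotropy of the global nilpotent cone, due to
Laumon, Faltings and Ginzburg \cite{La,Fa,Gi}. We combine it with the
associated cones of Borho and Kraft \cite{BK}, which were applied to
completeness questions in \cite{PY3}. Items (i)--(iii) are proved in
Section 3. Section 4 contains item (iv) and applications to other
invariant metrics.

\section{Polynomials Associated with a Periodic Automorphism}

\paragraph{The Commuting Family.}
In this section $G$ is a compact Lie group, possibly disconnected, and
$\theta$ is an orthogonal automorphism of $\g$ with $\theta^n=1$. The
scalar product, automorphisms and polynomials are extended to $\g^\C$
by complex linearity. Put $\zeta=e^{2\pi i/n}$ and
$$
\g_j=\{x\in\g^\C\,|\,\theta x=\zeta^jx\},\qquad
\kk=\g^\theta,\qquad \p=\kk^\perp .
$$
Write $x=x_0+\dots+x_{n-1}$ with $x_j\in\g_j$, and set
\begin{equation}\label{lax}
L_\lambda x=x_0+\lambda x_1+\dots+\lambda^{n-1}x_{n-1},\qquad
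f(L_\lambda x)=\sum_k f_k(x)\lambda^k .
\end{equation}
Let $\mathcal B$ be the set of all coefficients $f_k$, where $f$ runs
over the homogeneous elements of $\R[\g]^G$ of positive degree. These
are homogeneous complex-valued polynomials. They are invariant under
every $\Ad_g$ that commutes with $\theta$, and in particular they are
$\ad_\kk$-invariant.

The first part of the next lemma is known \cite{PY2}, and so is the
second \cite{BJ1}. We include the short proofs.

\begin{lemma}\label{commute}
(i) The set $\mathcal B$ is commutative for the Lie--Poisson bracket
$\{\cdot,\cdot\}_\g$.

(ii) Let $\h\subset\g$ be a subalgebra and $\vv=\h^\perp$. If $f,g$
are $\ad_\h$-invariant polynomials on $\g$, then
$\{f|_\vv,g|_\vv\}_\vv=\{f,g\}_\g|_\vv$.
\end{lemma}

\noindent{\it Proof.} (i) Write $\langle x,[\xi,\eta]\rangle
=A_x(\xi,\eta)+B_x(\xi,\eta)$, where on $\g_{-i}\times\g_{-j}$,
$0\le i,j<n$, the form $B_x$ vanishes if $i+j<n$ and the form $A_x$
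vanishes if $i+j\ge n$. The transpose $L_\lambda^*$ acts on $\g_{-j}$
as $\lambda^j$. Hence, for $\lambda\ne0$,
\begin{equation}\label{pencil}
(A_x+\lambda^{-n}B_x)(L^*_\lambda\xi,L^*_\lambda\eta)
=\langle L_\lambda x,[\xi,\eta]\rangle .
\end{equation}
If $f$ is invariant and $\xi=(\nabla f)(L_\lambda x)$, the right side
vanishes for all $\eta$. So the gradient $L_\lambda^*\xi$ of
$f\circ L_\lambda$ lies in the kernel of $A_x+\lambda^{-n}B_x$. For
nonzero $\lambda,\mu$ with $\lambda^n\ne\mu^n$, the gradients of
$f\circ L_\lambda$ and $g\circ L_\mu$ are thus orthogonal for two
independent combinations of $A_x$ and $B_x$, hence for $A_x+B_x$.
Expanding in $\lambda$ and $\mu$ gives (i).

(ii) Let $x\in\vv$. By invariance, $\langle x,[\h,\nabla f]\rangle=
\langle x,[\h,\nabla g]\rangle=0$. Also $\langle x,[\h,\h]\rangle=0$.
So removing the $\h$-components of the two gradients does not change
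the bracket. $\Box$

\paragraph{Families of Nilpotent Elements.}
Let $\mathbf G$ be the connected adjoint group of $\g^\C$ and let
$\mathcal N\subset[\g^\C,\g^\C]$ be the nilpotent cone. A {\it flag
variety} $\mathcal P$ is a conjugacy class of parabolic subalgebras of
$\g^\C$. It is projective, and $T_\q\mathcal P=\g^\C/\q$. We need three
classical facts (see \cite{Ko,CM} for the first two).
\begin{itemize}
\item[(N1)] $\mathcal N$ is a finite union of $\mathbf G$-orbits. It is
the zero set of the homogeneous elements of $\R[\g]^G$ of positive
degree. (This holds for disconnected $G$ too, since the invariants of
the identity component are integral over $\R[\g]^G$.)
\item[(N2)] For every orbit $\mathcal O\subset\mathcal N$ there is an
equivariant morphism $\kappa$ from $\mathcal O$ to a flag variety such
that $e\perp\kappa(e)$. Namely, $\kappa(e)$ is the Jacobson--Morozov
parabolic subalgebra of $e$, and $\kappa(0)=\g^\C$.
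\item[(N3)] $\mathbf G$ has finitely many orbits on a product of two
flag varieties (the Bruhat decomposition).
\end{itemize}

By (N2), $e\in\mathcal O$ is orthogonal to its centralizer. So the
formula $\alpha_{\mathcal O}([\xi,e])=\langle e,\xi\rangle$ defines a
1-form on $\mathcal O$. Its differential is the Kirillov--Kostant
symplectic form:
$$
d\alpha_{\mathcal O}([\xi,e],[\eta,e])=-\langle e,[\xi,\eta]\rangle .
$$

Let $Z$ be a smooth irreducible complex variety and
$e:Z\to\mathcal N$ a morphism. By (N1), a dense open subset of $Z$ is
mapped into a single orbit $\mathcal O$. Thus
$$
\alpha[e]=e^*\alpha_{\mathcal O}
$$
is a well defined rational 1-form on $Z$. Since $\theta$ is an
orthogonal automorphism, $\alpha[\theta e]=\alpha[e]$.

Let $\mathfrak a\subset\g$ be a subalgebra. It is reductive, and its
Cartan subalgebras lie in Cartan subalgebras of $\g$. Hence the Jordan
decompositions in $\mathfrak a^\C$ and $\g^\C$ agree, and
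$\mathcal N\cap\mathfrak a^\C$ is the nilpotent cone of
$\mathfrak a^\C$. If $e$ takes values in $\mathfrak a^\C$, the
definition shows that $\alpha[e]$ is the same whether computed in
$\mathfrak a^\C$ or in $\g^\C$.

\begin{lemma}\label{flag}
Let $\q:Z\to\mathcal P$ be any morphism to a flag variety such that
$e(z)\perp\q(z)$ for all $z$. Then $\alpha[e]=\langle e,d\q\rangle$.
\end{lemma}

\noindent{\it Proof.} We may replace $Z$ by a dense open subset. So
assume $e(Z)\subset\mathcal O$ and put $\q'=\kappa\circ e$. By (N3), we
may also assume that $(\q,\q')$ maps $Z$ into one $\mathbf G$-orbit.
Then for $v\in T_zZ$ there is a single $\eta\in\g^\C$ with
$$
d\q(v)=\eta+\q(z),\qquad d\q'(v)=\eta+\q'(z).
$$
Write $de(v)=[\xi,e(z)]$. As $\kappa$ is equivariant,
$d\q'(v)=\xi+\q'(z)$. Thus $\xi-\eta$ lies in $\q'(z)$ and is
orthogonal to $e(z)$. Therefore
$\alpha[e](v)=\langle e(z),\xi\rangle=\langle e(z),\eta\rangle
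=\langle e(z),d\q(v)\rangle$. $\Box$

\begin{lemma}\label{poly}
Let $u_0,\dots,u_m:Z\to\g^\C$ be morphisms such that
$e_\lambda=\sum_j\lambda^ju_j$ takes values in $\mathcal N$ for all
$\lambda\in\C$. Then there are rational 1-forms
$\gamma_0,\dots,\gamma_m$ on $Z$ such that
$$
\alpha[e_\lambda]=\gamma_0+\lambda\gamma_1+\dots+\lambda^m\gamma_m
\quad\text{for every }\lambda\in\C .
$$
\end{lemma}

The formula includes the values of $\lambda$ at which $e_\lambda$
falls into a smaller orbit. This is why no regularity assumptions
will be needed.

\medskip

\noindent{\it Proof.} The map $(z,\lambda)\mapsto e_\lambda(z)$ sends a
dense open subset of $Z\times\C$ into one orbit. Composing with
$\kappa$, we get a rational map $\q$ from $Z\times\mathbb P^1$ to a
flag variety $\mathcal P$. The source is smooth and the target is
projective, so the indeterminacy locus has codimension at least two.
Its projection to $Z$ is therefore a proper closed subset. After
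removing this subset from $Z$, the map $\q$ is a morphism on
$Z\times\mathbb P^1$. By continuity,
$e_\lambda(z)\perp\q(z,\lambda)$ on all of $Z\times\C$.

Fix $v\in T_zZ$, and let $E$ be the pull-back of $T\mathcal P$ to
$\mathbb P^1$ under $\q(z,\cdot)$. Then
$\lambda\mapsto d\q_{(z,\lambda)}(v,0)$ is a regular section of $E$ on
$\mathbb P^1$. The map $\lambda\mapsto e_\lambda(z)$ is a section of
the subbundle $E^*\subset\mathbb P^1\times\g^\C$ with fibers
$\q(z,\lambda)^\perp$. It is regular on $\C$ and has a pole of order at
most $m$ at infinity. Hence
$$
\langle e_\lambda(z),d\q_{(z,\lambda)}(v,0)\rangle
$$
is a polynomial in $\lambda$ of degree at most $m$. By interpolation,
its coefficients are regular 1-forms on $Z$. For each fixed $\lambda$,
Lemma \ref{flag} applied to $\q(\cdot,\lambda)$ identifies this
expression with $\alpha[e_\lambda]$. $\Box$

\paragraph{The Number of Independent Polynomials.}
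By (N1), the zero set of $\mathcal B$ is the cone
$$
\mathcal C=\{x\in\g^\C\,|\,L_\lambda x\in\mathcal N
\text{ for all }\lambda\in\C\}.
$$

\begin{lemma}\label{cone}
Let $\mathfrak a\subset\g$ be a subalgebra and let $X$ be a nonempty
algebraic subset of $\mathcal C\cap\mathfrak a^\C$. Then
$$
2\dim X\le\max_{x\in X}\dim[\mathfrak a^\C,x]
+\max_{x\in X}\dim[\kk^\C,x_0].
$$
\end{lemma}

\noindent{\it Proof.} For $x\in X$, both $x=L_1x$ and $x_0=L_0x$ are
nilpotent. In a component of $X$ of maximal dimension, choose a smooth
dense open subset $Z$ on which $x$ stays in one nilpotent orbit
$\mathcal O$ of $\mathfrak a^\C$ and $x_0$ stays in one nilpotent orbit
$\mathcal O'$ of $\kk^\C$.

Apply Lemma \ref{poly} to $e_\lambda=L_\lambda|_Z$. The form
$\alpha[e_\lambda]$ is a polynomial in $\lambda$ of degree at most
$n-1$. Since $L_{\zeta\lambda}=\theta L_\lambda$, this polynomial is
invariant under $\lambda\mapsto\zeta\lambda$. So it is constant, and
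$$
\alpha[e_1]=\alpha[e_0].
$$
Taking differentials, we see that $x\mapsto(x,x_0)$ embeds $Z$ as an
isotropic submanifold of the symplectic manifold
$(\mathcal O\times\mathcal O',\,d\alpha_{\mathcal O}-
d\alpha_{\mathcal O'})$. Hence
$2\dim Z\le\dim\mathcal O+\dim\mathcal O'$. $\Box$

\medskip

Let $\beta:\g^\C\to\C^N$ be the map whose components are the $f_k$,
for $f$ in a finite system of homogeneous generators of $\R[\g]^G$.
They generate the same algebra as $\mathcal B$, and
$\beta^{-1}(0)=\mathcal C$. A real affine subspace $E\subset\g$ is
Zariski dense in its complexification $E^\C$. So the theorem on the
dimension of fibers gives
\begin{equation}\label{fiber}
\ddim(\mathcal B|_E)\ge\dim E-\dim Y
\end{equation}
for every nonempty fiber $Y$ of $\beta|_{E^\C}$.

\begin{theorem}\label{rank}
For every $y\in\kk$, regular or singular,
$$
\ddim(\mathcal B|_{y+\p})\ge\dim\p-\tfrac12(D_y-d_y),
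$$
where $D_y=\max_{x\in y+\p}\dim[\g,x]$ and $d_y=\dim[\kk,y]$.
\end{theorem}

\noindent{\it Proof.} Step 1. Let $\mathbf K$ be the identity component
of the centralizer of $\theta$ in $\mathbf G$. Its Lie algebra is
$\ad\kk^\C$, and it preserves $\beta$. Take a nonempty fiber
$Y=\beta^{-1}(c)\cap(y+\p^\C)$ and put
$$
W=\mathbf K\cdot Y=\{x\in\g^\C\,|\,x_0\in\mathbf K\cdot y,\
\beta(x)=c\}.
$$
This set is locally closed. All fibers of the projection
$W\to\mathbf K\cdot y$ are translates of $Y$, so $\dim W=\dim Y+d_y$.
By Zariski density, $D_y$ also bounds $\dim[\g^\C,x]$ on $y+\p^\C$.
Thus every $x\in W$ satisfies
\begin{equation}\label{ranks}
\dim[\g^\C,x]\le D_y,\qquad \dim[\kk^\C,x_0]\le d_y .
\end{equation}

Step 2. We claim that $2\dim W\le D_y+d_y$. We may assume $\dim W>0$.
The projective closure of $W$ meets the hyperplane at infinity in a
set of dimension $\dim W-1$. Let $X\subset\g^\C$ be the cone over this
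set, so that $\dim X=\dim W$. Every point of $X$ is a limit of points
$t_iw_i$, where $w_i\in W$ and $t_i\to0$.

The components of $\beta$ are homogeneous of positive degree and
constant on $W$. So they vanish on $X$, that is, $X\subset\mathcal C$.
The conditions \eqref{ranks} are closed and invariant under scaling,
so they hold on $X$. Lemma \ref{cone} with $\mathfrak a=\g$ proves the
claim.

The two steps give $\dim Y\le\frac12(D_y-d_y)$, and \eqref{fiber}
finishes the proof. $\Box$

\paragraph{Periodic Contractions.}
We record a by-product that is not used later. Let $\g$ be semisimple.
The forms $A_x$ and $B_x$ are the Lie--Poisson tensors of two
contractions $\g_{(0)}$ and $\g_{(\infty)}$ of $\g^\C$. In the notation
of \cite{PY2}, these belong to the automorphism $\theta^{-1}$. The
index of a Lie algebra is the minimal corank of its Lie--Poisson
tensor. Put $r=\rank\g$ and $r_0=\rank\kk$. Panyushev and Yakimova
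\cite{PY2} proved that $\ind\g_{(\infty)}=\dim\kk+r-r_0$, and they
suggested the following statement.

\begin{corollary}
For every automorphism of finite order, $\ind\g_{(0)}=\rank\g$.
\end{corollary}

\noindent{\it Proof.} The polynomials $f_0(x)=f(x_0)$ cut out the
nilpotent cone of $\kk^\C$, which has codimension $r_0$. So at least
$r_0$ of them are independent. They are constant on each $y+\p$, and
Theorem \ref{rank} for a generic $y$ gives
$$
\ddim\mathcal B\ge r_0+\tfrac12(\dim\p+r-r_0).
$$
Take a generic $x$. By \eqref{pencil}, the minimal corank in the pencil
spanned by $A_x$ and $B_x$ is $r$, and the gradients of $\mathcal B$ lie
in the sum of the kernels of the forms of corank $r$. Let $J$ be the
total size of the Jordan blocks in the Jordan--Kronecker normal form of
the pencil \cite{To}. The normal form shows that this sum of kernels has
dimension $\frac12(\dim\g+r-J)$, and that
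$$
(\corank A_x-r)+(\corank B_x-r)\le J .
$$
The bound on $\ddim\mathcal B$ gives $J\le\dim\kk-r_0$. Since
$\corank B_x-r=\dim\kk-r_0$, we get $\corank A_x=r$. $\Box$

\section{Liouville Integrability}

\paragraph{Reduction to Finite Order.}
Items (i) and (ii) of Theorem \ref{main} allow $\theta$ and
$\sigma\tau$ to have infinite order. The next lemma removes this case.

\begin{lemma}\label{finite}
Let $\theta$ be an automorphism of a compact connected Lie group $U$
and let $H\subset U^\theta$. There is an automorphism $\theta'$ of $\uu$
of finite order that commutes with $\Ad_H$ and satisfies
$\uu^{\theta'}=\uu^\theta$. If $\sigma$ is an involutive automorphism
with $\sigma\theta\sigma=\theta^{-1}$, we can also arrange that
$\sigma\theta'\sigma=\theta'^{-1}$.
\end{lemma}

\noindent{\it Proof.} Write $\uu=\mathfrak z\oplus\mathfrak s$, with
$\mathfrak z$ the center and $\mathfrak s$ semisimple. The group
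$\Ad_H$ acts trivially on $\mathfrak z$. Let $\theta'$ be $1$ on
$\mathfrak z^\theta$ and $-1$ on a complement in $\mathfrak z$, chosen
$\sigma$-invariant if $\sigma$ is given.

The closure of the group generated by $\theta|_{\mathfrak s}$ is a
compact abelian subgroup of $\mathrm{Aut}(\mathfrak s)$. Its elements
fix $\mathfrak s^\theta$, commute with $\Ad_H$, and are inverted by
conjugation with $\sigma$. Elements of finite order are dense in it.
One that is close enough to $\theta|_{\mathfrak s}$ has no further
fixed vectors, and we take it for $\theta'|_{\mathfrak s}$. $\Box$

\medskip

The group generated by $\theta'$ and $\sigma$ is finite. Integrability
of a pair does not depend on the scalar product, so by averaging we may
assume that both automorphisms are orthogonal.

\paragraph{$n$-Symmetric Spaces.}
For $n>2$ the polynomials in $\mathcal B$ are in general not real. On
the subspace $\p$, however, their span has a real form.

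\begin{theorem}\label{nsym}
Let $\theta$ be as in Section 2, and let $H\subset G$ be a closed
subgroup such that $\h=\g^\theta$ and $\Ad_H$ commutes with $\theta$.
Then the real and imaginary parts of the coefficients of
$$
f(\lambda x_1+\lambda^2x_2+\dots+\lambda^{n-1}x_{n-1}),\qquad
f\in\R[\g]^G,
$$
form a complete commutative subset of $\R[\vv]^H$.
\end{theorem}

\noindent{\it Proof.} Here $\vv=\p$. Let $V$ be the complex span of
$\mathcal B|_\p$. It consists of $\Ad_H$-invariants, and it is
commutative by Lemma \ref{commute}. For $x\in\p$ we have $x_0=0$ and
$\overline{x_j}=x_{n-j}$, where the bar is the conjugation with respect
to $\g$. Therefore
\begin{equation}\label{real}
\overline{L_\lambda x}=\bar\lambda^nL_{1/\bar\lambda}\,x,\qquad
\overline{f_k(x)}=f_{n\deg f-k}(x).
\end{equation}
So $V$ is closed under conjugation, and the real and imaginary parts
lie in $V$ and span it. Theorem \ref{rank} with $y=0$ gives
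$\ddim V\ge\dim\vv-\frac12d(\g,\h)$. This is completeness, by
\eqref{complete}. $\Box$

\medskip

Together with Lemma \ref{finite}, this proves Theorem \ref{main} (i).

\paragraph{Orbits of Hermann Actions.}
Let $U,\sigma,\tau,G,H$ be as in Theorem \ref{main} (ii), and put
$\theta=\sigma\tau$. Then
\begin{equation}\label{dihedral}
\sigma\theta\sigma=\theta^{-1},\qquad \g=\uu^\sigma,\qquad
\h=\g\cap\uu^\theta,
\end{equation}
and $H\subset U^\theta$. By Lemma \ref{finite}, we may replace $\theta$
by an automorphism of $\uu$ of finite order $n$ that commutes with
$\Ad_H$ and still satisfies \eqref{dihedral}. We take $\sigma$ and
$\theta$ orthogonal. Let $\p$, $\mathcal B$ and $\mathcal C$ be the
objects of Section 2 for $(U,\theta)$. Since $\sigma$ preserves
$\uu^\theta$ and $\p$, the complement of $\h$ in $\g$ is
$\vv=\g\cap\p$.

\begin{theorem}\label{hermann}
The real and imaginary parts of the polynomials in $\mathcal B|_\vv$
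form a complete commutative subset of $\R[\vv]^H$.
\end{theorem}

\noindent{\it Proof.} Step 1. As above, the complex span $V$ of
$\mathcal B|_\p$ consists of $\Ad_H$-invariants, is commutative for
$\{\cdot,\cdot\}_\p$, and is closed under conjugation. By
\eqref{dihedral}, $\sigma$ maps $\uu_j$ to $\uu_{-j}$. So for $x\in\p$,
\begin{equation}\label{sigma}
L_\lambda\sigma x=\lambda^n\sigma L_{1/\lambda}\,x,\qquad
f_k(\sigma x)=(f\circ\sigma)_{n\deg f-k}(x).
\end{equation}
As $f\circ\sigma$ is again an invariant of $U$, the space $V$ is
$\sigma$-invariant.

For $b\in V$ put $\hat b=\frac12(b+b\circ\sigma)\in V$. Then
$\hat b|_\vv=b|_\vv$. At a point of $\vv$ the gradient of $\hat b$ is
fixed by $\sigma$. So it lies in $\vv^\C$ and equals the gradient of
$b|_\vv$. Hence
$$
\{b_1|_\vv,b_2|_\vv\}_\vv=\{\hat b_1,\hat b_2\}_\p|_\vv=0,
\qquad b_1,b_2\in V .
$$

Step 2. Apply Lemma \ref{cone} to the subalgebra $\g\subset\uu$ and the
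set $X=\mathcal C\cap\vv^\C$. On $X$ we have $x_0=0$, so
$\dim X\le\frac12d(\g,\h)$. The set $X$ is the zero fiber of
$\beta|_{\vv^\C}$. By \eqref{fiber},
$\ddim(\mathcal B|_\vv)\ge\dim\vv-\frac12d(\g,\h)$. $\Box$

\medskip

This proves Theorem \ref{main} (ii). Recall that the {\it real flag
manifolds} are the orbits of the isotropy representations of compact
symmetric spaces $U/G$.

\begin{corollary}
If $G/H$ is a real flag manifold, then $(G,H)$ is an integrable pair.
\end{corollary}

\noindent{\it Proof.} Let $H$ be the stabilizer in $G$ of $a\in\uu$,
where $\sigma a=-a$. Let $\theta$ be the conjugation by
$\exp(\varepsilon a)$. Then $\tau=\sigma\theta$ is an involution. For
small $\varepsilon>0$, the algebra $\uu^\theta$ is the centralizer of
$a$. So $H$ is open in $G\cap U^\tau$. $\Box$

\paragraph{Symmetric Extensions.}
Let $H\subset K\subset G$ be compact groups and write
$$
\kk=\h\oplus\mathfrak w,\qquad\g=\kk\oplus\p,\qquad
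\vv=\mathfrak w\oplus\p .
$$
Composition with $\pr_{\mathfrak w}$ embeds $\R[\mathfrak w]^H$ in
$\R[\vv]^H$. This is the natural inclusion
$S(\kk/\h)^H\subset S(\g/\h)^H$, so it does not depend on the scalar
product. It preserves the brackets, because
$[\mathfrak w,\mathfrak w]\subset\kk$ is orthogonal to $\p$.

\begin{theorem}\label{extend}
If $K$ is a symmetric subgroup of $G$, then every complete commutative
subset $\mathcal F'\subset\R[\mathfrak w]^H$ is contained in a complete
commutative subset of $\R[\vv]^H$.
\end{theorem}

\noindent{\it Proof.} Let $\theta$ be the involution that defines $K$,
and choose a scalar product invariant under $\Ad_G$ and $\theta$. For
$n=2$ the polynomials in $\mathcal B$ are real, and they are
$\Ad_K$-invariant. Put $\mathcal F=\mathcal F'\cup\mathcal B|_\vv$.

Step 1. Extend $g\in\mathcal F'$ to $\g$ as $g\circ\pr_{\mathfrak w}$.
This polynomial is $\Ad_H$-invariant and its gradient lies in $\kk$.
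Hence it commutes on $\g$ with every $\Ad_K$-invariant polynomial. By
Lemma \ref{commute}, the set $\mathcal F$ is commutative.

Step 2. Choose $y\in\mathfrak w$ such that $d_y=d(\kk,\h)$ and the
differentials of $\mathcal F'$ at $y$ have the maximal rank
$\dim\mathfrak w-\frac12d(\kk,\h)$. Since $y+\p\subset\vv$, we have
$D_y\le d(\g,\h)$. The polynomials of $\mathcal F'$ are constant along
$\p$. Counting differentials at a generic point of $y+\p$ and using
Theorem \ref{rank}, we obtain
\begin{eqnarray*}
\ddim\mathcal F&\ge&\ddim\mathcal F'+\ddim(\mathcal B|_{y+\p})\\
&\ge&\dim\mathfrak w-\tfrac12d(\kk,\h)
+\dim\p-\tfrac12\big(d(\g,\h)-d(\kk,\h)\big)\\
&=&\dim\vv-\tfrac12d(\g,\h).\qquad\Box
\end{eqnarray*}

Theorem \ref{main} (iii) follows by induction. For example, it applies
to every product of orthogonal, unitary and symplectic groups, embedded
by standard blocks in $SO(N)$, $U(N)$ or $Sp(N)$. Combined with Theorem
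\ref{hermann}, it also shows that $(U,H)$ is integrable for all $U$ and
$H$ as in item (ii). This extends the result of \cite{LP} on normal
metrics from two series to all pairs of involutions.

\begin{corollary}\label{ascent}
Let $(K,H)$ be an integrable pair. Then $(G,H)$ is integrable in each
of the following cases:
\begin{itemize}
\item[(a)] $K$ is open in $G^\Gamma$, where $\Gamma$ is a finite
2-group of automorphisms of $G$;
\item[(b)] $K$ is the centralizer of a torus $S\subset G$;
\item[(c)] $K$ is the diagonal subgroup of $G=K^n$.
\end{itemize}
\end{corollary}

\noindent{\it Proof.} (a) Choose subgroups
$1=\Gamma_0\subset\dots\subset\Gamma_l=\Gamma$, each of index two in the
next. Then $\Gamma_{i+1}/\Gamma_i$ acts on $G^{\Gamma_i}$ with fixed
point group $G^{\Gamma_{i+1}}$. So all steps are symmetric.

(b) Let $\Gamma=\{s\in S\,|\,s^{2^m}=1\}$ act by conjugation. For large
$m$, no nonzero weight of $S$ on $\g^\C$ is divisible by $2^m$. Then
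$\g^\Gamma=\kk$, and (a) applies.

(c) The groups $K_i=\{g\in K^n\,|\,g_1=\dots=g_{n-i}\}\cong K^{i+1}$
form a chain from $\diag(K)$ to $K^n$. The subgroup $K_{i-1}$ is the
fixed point group of a transposition of two factors of $K_i$. $\Box$

\section{Subgroups of Maximal Rank and Einstein Metrics}

\paragraph{Subgroups Normalized by a Maximal Torus.}
We use two results of Borel and de Siebenthal \cite{BS}. First, a
connected subgroup of maximal rank in a compact connected group is the
identity component of the centralizer of its center. Second, let $\h$
be a maximal subalgebra of a compact simple algebra $\g$, and suppose
that $\h$ is semisimple and of maximal rank. Then the root lattice of
$\h$ has index $2$ in that of $\g$, except for
\begin{equation}\label{odd}
\begin{array}{l}
A_2\subset G_2,\quad 2A_2\subset F_4,\quad 3A_2\subset E_6,\quad
A_2+A_5\subset E_7,\\
A_8\subset E_8,\quad A_2+E_6\subset E_8,\quad 2A_4\subset E_8 .
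\end{array}
\end{equation}
The index is $5$ in the last case and $3$ in the others. Moreover, all
simple ideals of $\h$ are classical, except for $A_1+E_7$ and $A_2+E_6$
in $E_8$.

\medskip

\noindent{\it Proof of Theorem \ref{main} (iv).} For connected $H$,
integrability depends only on the pair of Lie algebras. By
\eqref{complete}, it is preserved by direct sums of pairs. It is
obvious when $\g$ is abelian.

Step 1. Let $T$ be a maximal torus that normalizes $H$. Then $\h^\C$ is
the sum of $(\h\cap\mathfrak t)^\C$ and of the root spaces for a
subsystem $\Delta_H$ of the root system $\Delta$. Let $S$ be the
identity component of the common kernel in $T$ of the roots in
$\Delta_H$. Its centralizer $K$ contains $H$. By Corollary
\ref{ascent} (b), it suffices to treat $(K,H)$.

The center of $\kk$ is the Lie algebra $\mathfrak s$ of $S$. The
coroots of $\Delta_H$ span a Cartan subalgebra of $[\kk,\kk]^\C$
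contained in $\h^\C$. So $(\kk,\h)$ is the direct sum of the abelian
pair $(\mathfrak s,\mathfrak s\cap\h)$ and of pairs $(\kk_i,\h_i)$,
with $\kk_i$ simple and $\h_i$ semisimple of maximal rank. The Dynkin
diagram of $\kk_i$ is a subdiagram of that of $\g$. If it is $E_8$, it
is a whole component, and $\kk_i$ is an ideal of $\g$. We may therefore
assume that $G$ is simple and adjoint, that $H\supset T$ is semisimple,
and that $(\g,\h)\ne(E_8,4A_2)$.

Step 2. The center $A$ of $H$ is now a finite abelian group of order
$[\mathbb Z\Delta:\mathbb Z\Delta_H]$. Join $\g$ to $\h$ by a
descending chain of subalgebras, each maximal in the preceding one. All
of them are semisimple of maximal rank, and each step replaces one
simple ideal by a maximal subalgebra. The order of $A$ is the product
of the indices of the steps.

Every member of the chain has at most one exceptional simple ideal.
After a step from the list \eqref{odd} no exceptional ideal remains,
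unless this step is $A_2+E_6\subset E_8$. So two steps of odd index can
occur only in the chain $E_8\supset A_2+E_6\supset4A_2$. This chain
cannot be continued, because $A_2$ has no proper semisimple subalgebra
of rank two. It is thus the excluded case. Hence
$A=\Gamma\times\langle a\rangle$, where $\Gamma$ is a 2-group and $a$
has order $1$, $3$ or $5$.

Step 3. Let $M$ be the identity component of the centralizer of
$\Gamma$. It contains $H$, and $H$ is the identity component of the
centralizer of $a$ in $M$. So $(M,H)$ is integrable by Theorem
\ref{nsym}. Then $(G,H)$ is integrable by Corollary \ref{ascent} (a).
$\Box$

\paragraph{Deformations of the Normal Metric.}
Consider a chain as in Theorem \ref{main} (iii) and any invariant
scalar product on $\g$. Let $\p_0$ be the orthogonal complement of $\h$
in $\kk_0$, and $\p_i$ that of $\kk_{i-1}$ in $\kk_i$.

\begin{corollary}\label{metrics}
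For all $c_0,\dots,c_l>0$, the invariant metric on $G/H$ with the
Hamiltonian
$$
h_c(x)=\frac12\sum_{i=0}^l c_i\langle\pr_{\p_i}x,\pr_{\p_i}x\rangle
$$
has a Liouville integrable geodesic flow, with analytic integrals
polynomial in momenta.
\end{corollary}

\noindent{\it Proof.} The polynomial
$q_i=\langle\pr_{\kk_i}x,\pr_{\kk_i}x\rangle$ is central in
$S(\kk_i/\h)^H$. So it can be added to any complete commutative subset
of this algebra. We do this at each stage and pass to the next stage by
Theorem \ref{extend}. The result is a complete commutative subset of
$\R[\vv]^H$ that contains $q_0,\dots,q_l$. The Hamiltonian $h_c$ is a
linear combination of them. $\Box$

\paragraph{Einstein Metrics.}
For the chain in Corollary \ref{ascent} (c), the metrics of Corollary
\ref{metrics} include Nikonorov's Einstein metrics on $K^n/\diag(K)$,
whose integrability was shown in \cite{Jo1}. We end with two isotropy
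irreducible spaces. Their normal metrics are Einstein, and there are no
intermediate subalgebras from which to build a chain.

Let $\theta$ be an inner automorphism of $\mathfrak e_8$ of order $3$
with fixed algebra $\mathfrak{su}(9)$. Then $\dim\vv=168$ and
$d(\g,\h)\le240$. So Theorem \ref{nsym} provides at least $48$
independent polynomials. For an invariant $f$ of degree $m$, the
coefficient $f_k$ vanishes on $\vv$ unless $3\,|\,k$ and
$m\le k\le2m$. The basic degrees $2,8,12,14,18,20,24,30$ leave
$$
1+3+5+5+7+7+9+11=48
$$
coefficients. Hence all of them are independent.

Now let $\sigma$ be the Chevalley involution that inverts a maximal
torus containing the element defining $\theta$. Then \eqref{dihedral}
gives the pair $(\mathfrak{so}(16),\mathfrak{spin}(9))$, with
$\vv\cong\Lambda^3\R^9$. Here $\dim\vv=84$ and $d(\g,\h)\le112$. So
Theorem \ref{hermann} provides at least $28$ independent polynomials.
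By \eqref{sigma}, $f_k=f_{3m-k}$ on $\vv$, which leaves
$$
1+2+3+3+4+4+5+6=28
$$
coefficients. They are therefore independent and form a complete
commutative set for $SO(16)/Spin(9)$.

\end{document}
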